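\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SCS}{S_{\rm CS}}
\newcommand{\SFR}{S_{\text{\rm CS-FR}}}
\newcommand{\SUB}{S_{\rm UB}}

\begin{document}

\title{Limits of CDF-Based Scheduling Revisited: Short Proofs for
Throughput, Fairness, and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the performance guarantees of Jin, Jung,
and Leung for cumulative distribution function (CDF)-based scheduling (CS).
Their main result concerns a common feedback threshold that leaves all users
silent with probability $p$. The threshold preserves every channel access
ratio (CAR), generates at most $-\ln p$ reports per slot on average, and
costs each user at most a fraction $p$ of its throughput. We derive this
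from the classical fact, proved here by a one-line integral, that the
winning user is independent of the winning score. Both throughput bounds
then follow by taking expectations in one pointwise inequality, without
computing the channel distribution of the selected user. For a user with CAR
$\alpha$, the argument also raises the guaranteed throughput fraction from
$1-p+\alpha p^{2-\alpha}$ to $1-p+\alpha p$. The other theorems of Jin
\emph{et al.}, on throughput monotonicity, small CARs, the selected user's
channel, and qualitative fairness, follow from the same fact.
\end{abstract}

\section{Introduction}
A base station (BS) gains throughput by serving users when their channels
are good, but a direct comparison of signal-to-noise ratios (SNRs) starves
the distant users. One remedy is to rank each SNR within the user's own
distribution~\cite{Park05,Qin04,Bonald04}. Cumulative distribution function
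(CDF)-based scheduling (CS), due to Park \emph{et al.}~\cite{Park05}, does so
while giving each user a prescribed fraction of the slots, called its channel
access ratio (CAR).

Collecting a report from everyone in every slot is expensive. Gesbert and
Alouini~\cite{Gesbert04} studied feedback restricted to users above a
threshold, and thresholds were combined with quantile ranking
in~\cite{Patil07,Huang13}. Jin, Jung, and Leung~\cite{Jin15} showed that one
threshold suffices even when the CARs differ. Their scheme, CS with feedback
reduction (CS-FR), has one parameter: the probability $p$ that nobody
reports. Their main result \cite[Theorems 4, 5, and 7]{Jin15} is that, for $n$
users with arbitrary weights and fading distributions, CS-FR preserves all
CARs, its mean number $\mu$ of reports per slot satisfies
\begin{equation}\label{eq:overhead}
\mu\le n(1-p^{1/n})\le-\ln p,
\end{equation}
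and the throughputs of a user with CAR $\alpha$ satisfy
\begin{equation}\label{eq:old}
1-p\le 1-p+\alpha p^{2-\alpha}\le\frac{\SFR}{\SCS}\le1.
\end{equation}

Most of the work lies in \eqref{eq:old}, and the proof in~\cite{Jin15} is the
only one we know of. It first computes the SNR distribution of the selected
user, separately in slots with and without feedback. It then expresses the
throughput by two families of truncated integrals and proves three
monotonicity properties of them, one by differentiation in the threshold
parameter. The bounds are assembled from these properties
\cite[Properties 4--6, Appendices A, E, and F]{Jin15}.

We replace all of these steps by one observation: the served user's score
never exceeds the largest score, and equals it whenever CS-FR agrees with CS.
Averaging this statement proves \eqref{eq:old}, with the better lower bound
$1-p+\alpha p$. The averages are immediate because the largest score is
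independent of the user who holds it. The same independence gives the CARs
without a further integral. The whole proof of the main result consists of
Lemma~\ref{lm:race} and Theorems~\ref{tm:car}--\ref{tm:loss}.

The independence property is not new. It is the standard fact about competing
exponential clocks, also known through the Gumbel-max trick
\cite[Sec.~4.1]{Huijben} and weighted random sampling~\cite{ES06}. The
winning probability has been computed by essentially the same integral
in~\cite{Jin15} and, for repeated auctions, by Cs\'oka~\cite{Csoka26}. Our
contribution is the pointwise comparison of the two schedulers, and the
resulting shorter proof and stronger bound. We also recover the other five
theorems of~\cite{Jin15}. We do not revisit its Nakagami-$m$ examples or its
numerical comparison with other schedulers.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:cs} proves the
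independence lemma and applies it to CS, and Section~\ref{sec:fr} proves the
main result. Fairness is treated in Section~\ref{sec:fair}, the bounds are
compared numerically in Section~\ref{sec:num}, and Section~\ref{sec:end}
concludes.

\section{System Model}\label{sec:model}
We use the downlink model of~\cite{Jin15}. One of $n$ users is served in each
slot, and the channels are independent and identically distributed (i.i.d.)
across slots. Within a slot, the SNRs $\gamma_1,\dots,\gamma_n$ are
independent with continuous CDFs $F_1,\dots,F_n$. The CDF values
$U_j=F_j(\gamma_j)$ are therefore independent and uniform on $[0,1]$. User
$j$ has weight $w_j>0$ and target CAR $\alpha_j=w_j/W$, where $W=\sum_jw_j$.

CS serves the user with the largest $U_j^{1/w_j}$. In CS-FR with parameter
$p\in[0,1]$, a user reports this value only if it exceeds $p^{1/W}$, and the
largest report wins. In a no-feedback (NFB) slot the BS serves a fallback
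user $J$, drawn independently of the channels with
$\Pr\{J=j\}=\alpha_j$.\footnote{A round-robin fallback is also allowed
in~\cite{Jin15}. The channels in successive NFB slots are i.i.d., so by the
law of large numbers any fixed service list with frequencies $\alpha_j$ gives
the same long-run averages as $J$.}

Raising all values to the power $W$ preserves their order and turns the
threshold into $p$. Accordingly, define the \emph{scores}, the winning score,
and the winner by
\[
V_j=U_j^{1/\alpha_j},\qquad M=\max_jV_j,\qquad I=\arg\max_jV_j.
\]
Ties have probability zero. CS serves $I$, while CS-FR serves
\begin{equation}\label{eq:K}
K=\begin{cases}I,&M>p,\\ J,&M\le p.\end{cases}
\end{equation}

Throughout, we fix a user $i$ and write $\alpha=\alpha_i$ and $F=F_i$. Its
data rate $R(\gamma)$ is nonnegative and nondecreasing, with mean
$0<E[R]<\infty$. With $F^{-1}$ the quantile function, put
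\[
r(u)=R(F^{-1}(u)),\qquad \phi(t)=r(t^\alpha).
\]
Both functions are nonnegative and nondecreasing on $(0,1)$, and the rate of
user $i$ is $r(U_i)=\phi(V_i)$ almost surely. Its throughputs are
\begin{align*}
\SCS&=E[\phi(V_i)\ind\{I=i\}],\\
\SFR&=E[\phi(V_i)\ind\{K=i\}].
\end{align*}
The gain of CS over round robin is $g_{\rm CS}=\SCS/(\alpha E[R])$.

\section{Throughput of CS}\label{sec:cs}
We begin with the classical fact on which the paper rests.

\begin{lemma}\label{lm:race}
The variables $M$, $I$, and $J$ are mutually independent, $M$ is uniform on
$[0,1]$, and $\Pr\{I=i\}=\alpha$. In particular,
\begin{equation}\label{eq:SCS}
\SCS=\alpha E[\phi(M)].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Since $\Pr\{V_j\le s\}=s^{\alpha_j}$, all rivals of user $i$ score below $s$
with probability $s^{1-\alpha}$. Hence, for $0\le t\le1$,
\[
\Pr\{I=i,\ M\le t\}=\int_0^ts^{1-\alpha}\,\alpha s^{\alpha-1}\,ds=\alpha t.
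\]
This holds for every $i$, and $J$ is independent of the channels. Equation
\eqref{eq:SCS} follows because $V_i=M$ when $I=i$.
\end{IEEEproof}

Thus the CDF value of user $i$, given that CS selects it, is distributed as
$M^\alpha$. The rest of this section recovers \cite[Theorems 1--3]{Jin15}
and is not needed for the main result.

\begin{theorem}\label{tm:mono}
The throughput $\SCS$ is strictly increasing in $\alpha$. The gain
$g_{\rm CS}$ is at least $1$ and is nonincreasing in $\alpha$, and it is
strictly decreasing if $R$ is strictly increasing.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:SCS} and the substitution $u=t^\alpha$, also used
in~\cite{Jin15},
\[
\frac{\SCS}{\alpha}=\int_0^1r(t^\alpha)\,dt,\qquad
\SCS=\int_0^1r(u)\,u^{1/\alpha-1}\,du.
\]
As $\alpha$ grows, $t^\alpha$ strictly decreases and $u^{1/\alpha-1}$
strictly increases. At $\alpha=1$ the gain is $1$.
\end{IEEEproof}

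The benchmark for CS is service in the best fraction $\alpha$ of the user's
slots~\cite{Park05,Jin15}. Its optimality follows from the usual
Neyman--Pearson argument.

\begin{lemma}\label{lm:ub}
No scheduler gives a user with CAR $\alpha$ a throughput above
$\SUB=\int_{1-\alpha}^1r(u)\,du$.
\end{lemma}
\begin{IEEEproof}
The case $\alpha=1$ is trivial. Otherwise, let $A$ be the event that the user
is served, and let $B=\{U_i>1-\alpha\}$. Take expectations in
$(r(U_i)-r(1-\alpha))(\ind_B-\ind_A)\ge0$ and use $\Pr(A)=\Pr(B)$.
\end{IEEEproof}

\begin{theorem}\label{tm:limit}
For $0<\alpha<1$ and $x=1+\alpha\ln\alpha$,
\begin{equation}\label{eq:bounds}
\alpha\,r(x)(1-x^{1/\alpha})\le\SCS\le\SUB.
\end{equation}
As $\alpha\to0$, each of $\SCS/\alpha$, $\SUB/\alpha$, $r(x)$, and
$r(1-\alpha)$ tends to $r^*=\sup_{u<1}r(u)\in(0,\infty]$. Consequently:
\begin{enumerate}
\item $\SCS/\SUB\to1$ if $R$ is bounded;
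\item $g_{\rm CS}$, $r(x)/E[R]$, and $r(1-\alpha)/E[R]$ have a common limit,
which is infinite if $R$ and the SNR are both unbounded.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
We have $0<x<1$ and $\phi(M)\ge r(x)\ind\{M>x^{1/\alpha}\}$, so
\eqref{eq:bounds} follows from \eqref{eq:SCS} and Lemma~\ref{lm:ub}. As
$\alpha\downarrow0$, monotone convergence gives
$\SCS/\alpha=E[r(M^\alpha)]\uparrow r^*$. The other three limits hold because
$\SCS/\alpha\le\SUB/\alpha\le r^*$ and because $x$ and $1-\alpha$ tend to $1$
from below.
\end{IEEEproof}

\section{CS with Reduced Feedback}\label{sec:fr}
We now prove the three parts of the main result.

\subsection{Channel Access Ratio}
\begin{theorem}\label{tm:car}
Under CS-FR, the NFB probability is $p$, and $\Pr\{K=i\mid M\}=\alpha$. In
particular, every user keeps its CAR.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lm:race}, $\Pr\{M\le p\}=p$. The value of $M$ decides whether
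$K$ is $I$ or $J$, and given $M$ each of these equals $i$ with probability
$\alpha$.
\end{IEEEproof}

\subsection{Feedback Overhead}
This part is already short in~\cite{Jin15}. We keep its convexity step and
replace its monotone limit in $n$ by an elementary inequality.

\begin{theorem}\label{tm:fb}
The mean number of reports per slot satisfies \eqref{eq:overhead}, and
$\mu=n(1-p^{1/n})$ for equal weights.
\end{theorem}
\begin{IEEEproof}
User $j$ is silent with probability $p^{\alpha_j}$. These $n$ numbers have
product $p$, so by the arithmetic--geometric mean inequality their sum
$n-\mu$ is at least $np^{1/n}$, with equality when they coincide. Now apply
$1-y\le-\ln y$ to $y=p^{1/n}$.
\end{IEEEproof}

\subsection{Throughput Analysis}
\begin{theorem}\label{tm:loss}
For all weights, fading distributions, and rate functions in the model, and
all $p\in[0,1]$,
\begin{equation}\label{eq:new}
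1-p+\alpha p\le\frac{\SFR}{\SCS}\le1.
\end{equation}
Since $p\ge p^{2-\alpha}$, this implies \eqref{eq:old}.
\end{theorem}
\begin{IEEEproof}
We have $V_i\le M$, with equality when $I=i$. So in every slot
\begin{align}
\phi(M)\ind\{K=I=i\}&\le\phi(V_i)\ind\{K=i\}\nonumber\\
&\le\phi(M)\ind\{K=i\}.\label{eq:sandwich}
\end{align}
The middle term has mean $\SFR$. By Theorem~\ref{tm:car} and \eqref{eq:SCS},
the last term has mean $\alpha E[\phi(M)]=\SCS$.

For the first term, \eqref{eq:K} and Lemma~\ref{lm:race} give
$\Pr\{K=I=i\mid M\}=\alpha h(M)$, where $h=\alpha$ on $[0,p]$ and $h=1$ on
$(p,1]$. Both $\phi$ and $h$ are nondecreasing, so the mean of this term is
\begin{align*}
\alpha E[\phi(M)h(M)]&\ge\alpha E[\phi(M)]\,E[h(M)]\\
&=(1-p+\alpha p)\,\SCS.
\end{align*}
The step used here is Chebyshev's integral inequality. It is obtained by
averaging $(\phi(M)-\phi(M'))(h(M)-h(M'))\ge0$, where $M'$ is an independent
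copy of $M$.
\end{IEEEproof}

This completes the proof of the main result. The SNR distribution of the
selected user \cite[Theorem 6]{Jin15} played no part in it, but it too can be
read off without further integration.

\begin{theorem}\label{tm:law}
Under CS-FR, with $u=F(\gamma)$,
\begin{equation}\label{eq:law}
\Pr\{\gamma_i\le\gamma\mid K=i\}=
\begin{cases}p^{1-\alpha}u,&u<p^\alpha,\\ u^{1/\alpha},&u\ge p^\alpha.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
The events $\{\gamma_i\le\gamma\}$ and $\{U_i\le u\}$ agree almost surely. If
$U_i\le u<p^\alpha$, user $i$ is silent, and it is served exactly when its
rivals are silent and $J=i$. Thus
$\Pr\{K=i,U_i\le u\}=u\,p^{1-\alpha}\alpha$ for $u<p^\alpha$. If
$U_i>u\ge p^\alpha$, user $i$ reports, and it is served exactly when $I=i$.
Thus, for $u\ge p^\alpha$,
\begin{align*}
\Pr\{K=i,U_i>u\}&=\Pr\{I=i,M>u^{1/\alpha}\}\\
&=\alpha(1-u^{1/\alpha}).
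\end{align*}
Divide by $\Pr\{K=i\}=\alpha$.
\end{IEEEproof}

\begin{remark}
For $\alpha<1$, the CDF \eqref{eq:law} equals
$\max\{p^{1-\alpha}u,\,u^{1/\alpha}\}$, which is nondecreasing in $p$. Hence
the throughput, like the overhead, is nonincreasing in $p$.
\end{remark}

\begin{remark}
Fix $0<p<1$. As guarantees for CS-FR that depend on $p$ alone, neither
$-\ln p$ nor $1-p$ can be improved. With equal weights, $\mu\to-\ln p$ as
$n\to\infty$. With $r(u)=\ind\{u>\epsilon^\alpha\}$ and $0<\epsilon<p$,
\eqref{eq:law} gives the throughput ratio
$(1-p^{1-\alpha}\epsilon^\alpha)/(1-\epsilon)$, which tends to $1-p$ as first
$\alpha\to0$ and then $\epsilon\to0$.
\end{remark}

\section{Fairness of CS}\label{sec:fair}
Qualitative fairness is measured in~\cite{Jin15} by $I_D=D/D_{\rm UB}$. Here
$D$ is the user's mean CDF value in the slots it receives, and
$D_{\rm UB}=1-\alpha/2$ is the bound on $D$ given by Lemma~\ref{lm:ub} with
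$r(u)=u$. The following is \cite[Theorem 8]{Jin15}, whose short calculation
we include for completeness.

\begin{theorem}\label{tm:fair}
Under CS,
\[
I_D=\frac{2}{(1+\alpha)(2-\alpha)}\ge\frac89.
\]
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lm:race}, $D=E[M^\alpha]=1/(1+\alpha)$. The factors $1+\alpha$
and $2-\alpha$ sum to $3$, so their product is at most $9/4$.
\end{IEEEproof}

\section{Numerical Comparison}\label{sec:num}
Table~\ref{tab} evaluates the guarantees for a user with $\alpha=1/2$. At
$p=0.1$, for example, the cell sends at most $2.31$ reports per slot on
average. Inequality \eqref{eq:old} then limits the user's loss to about
$8.4\%$, while \eqref{eq:new} limits it to $5\%$. The improvement is strict
whenever $0<p<1$ and $\alpha<1$.

\begin{table}[ht]
\centering
\caption{Overhead bound and guaranteed throughput ratio, $\alpha=1/2$}
\label{tab}
\begin{tabular}{cccc}
\hline
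$p$ & $-\ln p$ & Bound \eqref{eq:old} & Bound \eqref{eq:new}\\
\hline
0.02 & 3.912 & 0.981 & 0.990\\
0.10 & 2.303 & 0.916 & 0.950\\
0.50 & 0.693 & 0.677 & 0.750\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:end}
Under both CS and CS-FR, the identity of the served user is independent of
the largest score. This explains why a common threshold preserves unequal
CARs, and it reduces the throughput comparison to the pointwise inequality
\eqref{eq:sandwich}. We have used it to prove the eight theorems
of~\cite{Jin15} for arbitrary weights, continuous fading distributions, and
nondecreasing rates, and to bound each user's relative throughput loss under
CS-FR by $(1-\alpha)p$.

\end{document}
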